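\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}[1]{\mathcal{M}^{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[2]{\|{#1}\|_{#2}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\jb}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Large data scattering on modulation spaces]{Large data scattering for nonlinear Schr\"odinger equations on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By means of a Wiener--L\'evy theorem for analytic maps that commute with time-frequency shifts, we prove that the mass-critical NLS in dimensions one and two is globally well-posed and asymptotically complete in $\M{p,q}_s$, $1\leq q\leq p\leq 2$, $s\geq 0$. The data may be arbitrarily large (with mass below that of the ground state in the focusing case). This settles the mass-critical case of a question of Ruzhansky, Sugimoto and Wang.
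\end{abstract}

\maketitle

\section{Introduction and statement of results}

The long time behavior of large solutions of the defocusing nonlinear Schr\"odinger equation is well understood in the Sobolev spaces attached to its conservation laws; see \cite{tao} for an introduction. Much less is known in modulation spaces. The local theory there is simple, because the free propagator is bounded and $\M{p,1}$ is an algebra \cite{wzg,bgor,bo}. However, the lifespan that it provides depends on a norm which neither the mass nor, in dimensions $d\geq2$, the energy controls.

In this note, we study the global behavior of solutions of
\begin{equation}\label{nls}
(NLS)\qquad i\frac{\partial u}{\partial t}+\Delta_x u=\mu|u|^{2k}u,\qquad u(x,0)=u_0(x),
\end{equation}
where $u$ is a complex valued function on $\R^d\times\R$, $k\in\N$, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing). The equation is mass-critical when $dk=2$, that is, for the quintic equation on the line and the cubic equation in the plane. In these two cases we write $Q$ for the ground state, the positive, radial, decaying solution of $\Delta Q+Q^{2k+1}=Q$.

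Let us recall Feichtinger's definition of the modulation spaces \cite{fei}. Put $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and fix a nonzero window $g\in\cS(\R^d)$. For $1\leq p,q<\infty$ and $s\geq0$, a tempered distribution $f$ belongs to $\M{p,q}_s$ when
$$\int_{\R^d}\biggl(\int_{\R^d}\bigl|\ip{f}{e^{i\xi\cdot}g(\cdot-y)}\bigr|^p\,dy\biggr)^{q/p}\jb{\xi}^{sq}\,d\xi<\infty .$$
We drop the index $s$ when it is zero. The spaces increase with $p$ and $q$, and $\M{2,2}_s=H^s$. The space $\M{2,1}$ consists of bounded continuous functions and lies in no $H^s$ with $s>0$, and $\M{1,1}\subset L^1$ is Feichtinger's algebra. Our reference for these facts is \cite{gr}.

Wang and Hudzik \cite{wh} proved global well-posedness for \emph{small} data in $\M{2,1}$ when $dk\geq2$. Ruzhansky, Sugimoto and Wang \cite[Question 7.2]{rsw} asked whether the defocusing equation is globally well-posed for \emph{large} data in $\M{2,1}$. For the cubic equation on the line, which is mass-subcritical and completely integrable, there is now an extensive large data theory in modulation spaces \cite{chkp,ow,kl1,kl2}. For $dk\geq2$, the large data results that we know of, such as those of Schippa \cite{sc1,sc2} on solutions of infinite energy, require positive regularity, and we know of no large data scattering result in $\M{2,1}$. Dodson's theorems \cite{do1,do2,do3} do give a global $L^2$ solution when $dk=2$, but they do not say that it stays in $\M{2,1}$.

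Our purpose is {\it to answer} this question for the mass-critical equations, together with the corresponding question of asymptotic completeness, and {\it to isolate} the general principle behind the answer. Solutions are understood in the Strichartz class recalled in Section~2, where they are unique. We call $u_0$ \emph{admissible} if $\nm{u_0}{L^2}<\Theta$, where $\Theta=\infty$ for $\mu=1$ and $\Theta=\nm{Q}{L^2}$ for $\mu=-1$. Throughout, we assume that
$$1\leq q\leq p\leq 2 .$$

\begin{theorem}\label{mass}
Assume that $dk=2$, $s\geq0$, and that $u_0\in\M{p,q}_s(\R^d)$ is admissible. Then the following hold.
\begin{itemize}
\item[(a)] The solution of \eqref{nls} is global, it belongs to $C(\R,\M{p,q}_s)$, and
\begin{equation}\label{bound}
\sup_{t\in\R}\nm{e^{-it\Delta}u(t)}{\M{p,q}_s}\leq\exp\bigl(C(1+\nm{u_0}{\M{p,q}_s})^\gamma\bigr).
\end{equation}
Here $\gamma=\gamma(p,q)$, with $\gamma(2,1)=\gamma(1,1)=2$, and $C$ depends on $u_0$ only through upper bounds $M<\Theta$ for $\nm{u_0}{L^2}$ and $R$ for $\nm{u_0}{H^s}$.
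\item[(b)] There exist $u_\pm\in\M{p,q}_s$ such that $\displaystyle\lim_{t\to\pm\infty}\nm{e^{-it\Delta}u(t)-u_\pm}{\M{p,q}_s}=0$.
\item[(c)] The maps $u_0\mapsto e^{-it\Delta}u(t)$ and $u_0\mapsto u_\pm$ are real-analytic diffeomorphisms of the set of admissible elements of $\M{p,q}_s$ onto itself.
\end{itemize}
\end{theorem}

\begin{theorem}\label{energy}
Assume that $\mu=1$, $dk>2$, $k(d-2)\leq2$ and $s\geq1$. Then conclusions {\rm(a), (b), (c)} of Theorem~\ref{mass} hold for every $u_0\in\M{p,q}_s(\R^d)$.
\end{theorem}

Both results come from a statement in which no equation appears. Let $\Theta\in(0,\infty]$ and $\Omega=\{f\in H^s:\nm{f}{L^2}<\Theta\}$. For $0<M<\Theta$ and $R,\delta>0$, set
\begin{align*}
K&=K(M,R)=\{\phi\in H^s:\nm{\phi}{L^2}\leq M,\ \nm{\phi}{H^s}\leq R\},\\
K_\delta&=\{(f,h):\nm{f-\phi}{H^s}+\nm{h-\phi}{H^s}<\delta\text{ for some }\phi\in K\}.
\end{align*}
We always give pairs the complex structure $z(f,h)=(zf,\bar zh)$. Thus a holomorphic function of $(f,h)$ is holomorphic in $f$ and antiholomorphic in $h$. We say that $\Phi:\Omega\to H^s$ is \emph{uniformly analytic} if for every such $K$ there are $\delta,B>0$ and a holomorphic map $F:K_\delta\to H^s$, bounded by $B$, with $F(\phi,\phi)=\Phi(\phi)$ for $\phi\in K$.

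\begin{theorem}\label{wiener}
Let $s\geq0$, and let $\Phi:\Omega\to H^s$ be uniformly analytic and commute with translations. If $p<2$, assume also that $\Phi$ commutes with the modulations $f\mapsto e^{i\xi\cdot x}f$. Then $\Phi$ is real-analytic from $\Omega\cap\M{p,q}_s$ into $\M{p,q}_s$, and
$$\nm{\Phi(f)}{\M{p,q}_s}\leq\exp\bigl(C(1+\nm{f}{\M{p,q}_s})^\gamma\bigr),\qquad f\in K(M,R)\cap\M{p,q}_s,$$
with $\gamma$ as in Theorem~\ref{mass}. The constant $C$, as well as the local Lipschitz constants of $\Phi$ in $\M{p,q}_s$, depend on $\Phi$ only through the numbers $\delta$ and $B$.
\end{theorem}

\smallskip

\noindent{\bf Remark 1.} The case $(p,q,s)=(2,1,0)$ of Theorem~\ref{mass} answers \cite[Question 7.2]{rsw} for $dk=2$. Since $e^{it\Delta}$ is an isometry of $\M{2,1}$ for a suitable norm, the solution is bounded in $\M{2,1}$ uniformly in time. For $q=1$, it coincides with the unique local $C_t\M{p,1}_s$ solution of B\'enyi and Okoudjou \cite{bo}, whose lifespan is therefore infinite. We make no claim when $p>2$, or when $dk>2$ and $s<1$.

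\smallskip

\noindent{\bf Remark 2.} The focusing threshold is sharp, because $Q\in\cS$ and $e^{it}Q$ does not scatter. Theorem~\ref{energy} includes the energy-critical equations on $\R^3$ and $\R^4$. When $p=q=1$, part (b) and the dispersive estimate give $\nm{u(t)-e^{it\Delta}u_\pm}{L^\infty}=o(|t|^{-d/2})$ as $t\to\pm\infty$.

\smallskip

\noindent{\bf Remark 3.} To prove Theorem~\ref{wiener}, we attach an independent phase to each time-frequency piece of $f$ and expand $\Phi$ in a Fourier series in these phases. The symmetry localizes each coefficient, and analyticity makes the series converge absolutely. Each of these steps has antecedents. That a smooth equivariant map preserves higher \emph{Sobolev} regularity goes back to Ebin and Marsden \cite{em}; see also \cite{br}. Absolute convergence of monomial expansions at points of $\ell^1$ is a theme of infinite dimensional holomorphy \cite{ry,dmp}, and Cauchy estimates with radii adapted to the multi-index appear in \cite{cds}. For interpolation of analytic maps see \cite{ksst}, and for analyticity of scattering operators see \cite{cg}. A different nonlinear Wiener lemma, concerning inverses of localized maps, is due to Sun \cite{sun}.

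\section{Gabor expansions and analytic maps}

We first prove the estimates behind Theorem~\ref{wiener}, and then check its hypotheses for the flow of \eqref{nls}. We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ that depends only on the fixed parameters.

For $\lambda=(n,m)\in\Z^d\times\Z^d$ and $\varphi\in\cS$, let $\varphi_\lambda(x)=e^{im\cdot x}\varphi(x-n)$. Define the analysis and synthesis operators
$$\bA_\varphi f=\bigl(\jb{m}^s\ip{f}{\varphi_\lambda}\bigr)_\lambda,\qquad \bS_\varphi c=\sum_\lambda\jb{m}^{-s}c_\lambda\varphi_\lambda,$$
and let $\ell^{p,q}$ be the sequence space with norm $\nm{c}{p,q}=(\sum_m(\sum_n|c_{n,m}|^p)^{q/p})^{1/q}$. We write $\nm{c}{2}=\nm{c}{2,2}$. The operators $\bA_\varphi:\M{p,q}_s\to\ell^{p,q}$ and $\bS_\varphi:\ell^{p,q}\to\M{p,q}_s$ are bounded, uniformly for $\varphi$ in bounded subsets of $\cS$ \cite[Section 12.2]{gr}.

Fix $g\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_n|g(x-n)|^2=(2\pi)^{-d}$. By Parseval's identity for Fourier series, $(g_\lambda)$ is a Parseval frame of $L^2$. Hence
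$$\bS_g\bA_g=I,\qquad \nm{\bS_gc}{L^2}\leq\nm{\jb{m}^{-s}c}{2},$$
and we may take $\nm{f}{\M{p,q}_s}=\nm{\bA_gf}{p,q}$. For $H^s$ we keep the usual norm, which is equivalent to $\nm{\bA_gf}{2}$.

The two endpoint spaces $\M{p_0,1}_s$, $p_0\in\{1,2\}$, will be treated together. If $p_0=2$, a \emph{block} is a set $\Z^d\times\{m\}$. If $p_0=1$, a block is a single point. In both cases, with $j$ running over the blocks,
$$\nm{c}{p_0,1}=\sum_j\nm{c\one_j}{2}.$$
With $D_l=-i\partial/\partial x_l$, consider the families of operators
$$\cZ_2=\{D_1,\dots,D_d\},\qquad \cZ_1=\{D_1,\dots,D_d,x_1,\dots,x_d\}.$$
Put $Z(\lambda)=m_l$ if $Z=D_l$, and $Z(\lambda)=n_l$ if $Z=x_l$. For $Z\in\cZ_{p_0}$, the number $Z(\lambda)$ has a constant value $Z(j)$ on each block $j$, and these values determine $j$. A direct computation gives
\begin{equation}\label{comm}
Z\varphi_\lambda=Z(\lambda)\varphi_\lambda+(Z\varphi)_\lambda,\qquad e^{i\tau Z}\varphi_\lambda=e^{i\tau Z(\lambda)}(e^{i\tau Z}\varphi)_\lambda .
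\end{equation}

\begin{lemma}\label{local}
Let $p_0\in\{1,2\}$. Uniformly in the real numbers $\omega_Z$, we have
$$\nm{f}{\M{p_0,1}_s}\lesssim\sum_{Z\in\cZ_{p_0}}\sum_{l=0}^{d+1}\nm{(Z-\omega_Z)^lf}{H^s}.$$
\end{lemma}

\begin{proof}
By \eqref{comm}, $(Z(\lambda)-\omega_Z)\bA_\varphi f=\bA_\varphi(Z-\omega_Z)f-\bA_{Z\varphi}f$. Iterating this identity $d+1$ times, we see that the right-hand side in the lemma controls $\nm{W\bA_gf}{2}$, where $W$ equals
$$W_j=1+\sum_{Z\in\cZ_{p_0}}|Z(j)-\omega_Z|^{d+1}$$
on the block $j$. The blocks are indexed by $\Z^d$ or $\Z^{2d}$, so $\sum_jW_j^{-2}\lesssim1$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{equiv}
Let $\Phi$ be uniformly analytic, with extension $F$ on $K_\delta$, and suppose that $\Phi$ commutes with $U=e^{i\tau Z}$. Then $F(Uf,Uh)=UF(f,h)$ whenever $(f,h)$ and $(Uf,Uh)$ lie in $K_\delta$.
\end{lemma}

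\begin{proof}
The pairs in question form a convex open neighborhood of the origin. Both sides are holomorphic there, and they agree at $(\phi,\phi)$ for all small $\phi\in H^s$. Every pair can be written as $(\phi_1,\phi_1)+i(\phi_2,\phi_2)$, so the Taylor series of the two sides at the origin coincide.
\end{proof}

For the next two lemmas we fix a uniformly analytic map $\Phi$ and numbers $0<M<\Theta$, $R>0$. Let
\begin{align*}
\cK&=\{b\in\ell^2:\nm{\jb{m}^{-s}b}{2}\leq M,\ \nm{b}{2}\leq R\},\\
\cK_\varepsilon&=\{(c,c'):\nm{c-b}{2}+\nm{c'-b}{2}<\varepsilon\text{ for some }b\in\cK\}.
\end{align*}
These sets are stable under multiplication by any sequence of modulus at most one, applied to both entries of a pair.

Let $\Gamma$ bound the norms of $\bS_{e^{i\tau Z}g}:\ell^2\to H^s$ for $|\tau|\leq1$ and $Z\in\cZ_1$. Let $F$, $\delta$, $B$ be associated with $K=K(M,\Gamma R)$, and put $\varepsilon_0=\min(1,\delta/(4\Gamma))$. By \eqref{comm}, $\bS_{e^{i\tau Z}g}b=e^{i\tau Z}\bS_g(e^{-i\tau Z(\lambda)}b)$, which has $L^2$ norm at most $M$ if $b\in\cK$. Consequently,
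\begin{equation}\label{inside}
(\bS_{e^{i\tau Z}g}c,\bS_{e^{i\tau Z}g}c')\in K_{\delta/2}\quad\text{for }(c,c')\in\cK_{2\varepsilon_0},\ |\tau|\leq1 .
\end{equation}
In particular, $\Psi(c,c')=\bA_gF(\bS_gc,\bS_gc')$ is a bounded holomorphic map from $\cK_{2\varepsilon_0}$ to $\ell^2$. Constants may now depend on $M$, $R$, $\delta$ and $B$. The following estimate is the heart of the matter.

\begin{lemma}\label{end}
Let $p_0\in\{1,2\}$, and suppose that $\Phi$ commutes with $e^{i\tau Z}$ for all $\tau\in\R$ and $Z\in\cZ_{p_0}$. If $(c,c')\in\cK_{\varepsilon_0}$ is finitely supported and $A=\nm{c}{p_0,1}+\nm{c'}{p_0,1}$, then
$$\nm{\Psi(c,c')}{p_0,1}\leq Ce^{CA^2}.$$
\end{lemma}

\begin{proof}
Put $a_j=\nm{c\one_j}{2}+\nm{c'\one_j}{2}$, and let $J$ be the finite set of blocks with $a_j>0$. Then $\sum_ja_j=A$ and $(\sum_ja_j^2)^{1/2}\leq2R+1$. No constant below depends on $J$.

For $z\in(\C\setminus\{0\})^J$, let
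$$c_z=\sum_{j\in J}z_j\,c\one_j,\qquad c'_z=\sum_{j\in J}\bar z_j^{-1}c'\one_j .$$
The pair $(c_z,c'_z)$ is holomorphic in $z$, and it lies in $\cK_{\varepsilon_0}$ for $z\in\T^J$. Suppose that the numbers $\rho_j\geq1$ satisfy
\begin{equation}\label{radii}
\Bigl(\sum_{j\in J}a_j^2(\rho_j-1)^2\Bigr)^{1/2}\leq\frac{\varepsilon_0}{2}.
\end{equation}
Comparing $z_j$ with $z_j/|z_j|$, we find that $(c_z,c'_z)\in\cK_{2\varepsilon_0}$ on the closed polyannulus $\rho_j^{-1}\leq|z_j|\leq\rho_j$.

Fix $Z\in\cZ_{p_0}$ and write $g^\tau=e^{i\tau Z}g$. By \eqref{inside}, the function
$$G(z,\tau)=F(\bS_{g^\tau}c_z,\bS_{g^\tau}c'_z),\qquad|\tau|\leq1,$$
is holomorphic in $z$ near this polyannulus. Cauchy's estimates bound the derivatives of $F$ on $K_{\delta/2}$. Moreover, $\partial_\tau^l\bS_{g^\tau}=\bS_{(iZ)^lg^\tau}$ is bounded from $\ell^2$ to $H^s$. The chain rule therefore gives $\nm{\partial_\tau^lG(z,\tau)}{H^s}\lesssim1$ on the polyannulus, for $0\leq l\leq d+1$.

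For $\nu\in\Z^J$, let
$$f_\nu(\tau)=\int_{\T^J}G(z,\tau)z^{-\nu}\,dz,$$
where $dz$ is the normalized Haar measure. The function $f_\nu=f_\nu(0)$ does not depend on $Z$, and $F(\bS_gc,\bS_gc')=\sum_\nu f_\nu$ in $H^s$. Moving the $j$th contour to $|z_j|=\rho_j^{\operatorname{sgn}\nu_j}$, we obtain
\begin{equation}\label{cauchy}
\nm{\partial_\tau^lf_\nu(0)}{H^s}\lesssim\prod_{j\in J}\rho_j^{-|\nu_j|},\qquad0\leq l\leq d+1 .
\end{equation}

We now use the symmetry. For $z\in\T^J$, Lemma~\ref{equiv} and \eqref{comm} give
$$e^{i\tau Z}G(z,0)=G\bigl((e^{i\tau Z(j)}z_j)_{j\in J},\tau\bigr).$$
Taking Fourier coefficients, we get
$$f_\nu(\tau)=e^{i\tau(Z-\omega_Z)}f_\nu,\qquad\omega_Z=\sum_{j\in J}\nu_jZ(j).$$
Hence $\partial_\tau^lf_\nu(0)=i^l(Z-\omega_Z)^lf_\nu$ as distributions. This holds for every $Z\in\cZ_{p_0}$, so \eqref{cauchy} and Lemma~\ref{local} yield
\begin{equation}\label{coef}
\nm{f_\nu}{\M{p_0,1}_s}\lesssim\prod_{j\in J}\rho_j^{-|\nu_j|}
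\end{equation}
for every choice of radii satisfying \eqref{radii}. In particular, $\nm{f_0}{\M{p_0,1}_s}\lesssim1$.

It remains to choose the radii, which we let depend on $\nu$. Suppose that $|\nu|:=\sum_j|\nu_j|=N\geq1$, and set
$$\sigma=\frac{\varepsilon_0}{4(2R+1)},\qquad\beta_j=\frac{8a_j\sqrt N}{\varepsilon_0},\qquad
\rho_j=\begin{cases}(1+\sigma)(1+\beta_j^{-1}),&\nu_j\neq0,\\1,&\nu_j=0.\end{cases}$$
Then $\rho_j-1\leq\sigma+2/\beta_j$, and at most $N$ of the $\nu_j$ are nonzero. The left-hand side of \eqref{radii} is thus at most
$$\sigma(2R+1)+2\sqrt N\,\frac{\varepsilon_0}{8\sqrt N}=\frac{\varepsilon_0}{2},$$
as required. Since $\sum_{l\in\Z}(1+\beta^{-1})^{-|l|}=1+2\beta$, estimate \eqref{coef} gives
$$\sum_{|\nu|=N}\nm{f_\nu}{\M{p_0,1}_s}\lesssim(1+\sigma)^{-N}\prod_{j\in J}(1+2\beta_j)\leq(1+\sigma)^{-N}e^{16A\sqrt N/\varepsilon_0}.$$
Finally, $16A\sqrt N/\varepsilon_0\leq\frac N2\log(1+\sigma)+CA^2$, and we may sum over $N$.
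\end{proof}

The other exponents are reached by interpolation. Because $\Psi$ is only defined near $\cK$, we keep the large blocks fixed and deform the small ones.

\begin{lemma}\label{interp}
Under the hypotheses of Theorem~\ref{wiener}, there exist $\varepsilon\in(0,\varepsilon_0]$, $C$ and $\gamma=\gamma(p,q)$ with the following property. If $(c,c')\in\cK_\varepsilon$, $A\geq1$ and $\nm{c}{p,q},\nm{c'}{p,q}\leq A$, then
\begin{equation}\label{pq}
\nm{\Psi(c,c')}{p,q}\leq\exp(CA^\gamma).
\end{equation}
One can take $\gamma(2,1)=\gamma(1,1)=2$.
\end{lemma}

\begin{proof}
Finite truncations of $(c,c')$ remain in $\cK_\varepsilon$ and converge to $(c,c')$ in $\ell^2$. By Fatou's lemma, we may assume that $c$ and $c'$ are finitely supported. The case $(p,q)=(2,2)$ is clear, and the cases $(2,1)$ and $(1,1)$ are Lemma~\ref{end}.

Let $p_0\in\{1,2\}$ and $1\leq q_1\leq2$, and suppose that the lemma holds for $(p_0,1)$ and $(2,q_1)$, on a common set $\cK_{5\varepsilon}$. Define
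$$\frac1{p(\zeta)}=\frac{1-\zeta}{p_0}+\frac\zeta2,\qquad\frac1{q(\zeta)}=1-\zeta+\frac\zeta{q_1}.$$
We claim that the lemma holds on $\cK_\varepsilon$ for $(p,q)=(p(\theta),q(\theta))$, $0<\theta<1$. This suffices. Indeed, $p_0=q_1=2$ gives $p=2$ and all $1<q<2$, and then $p_0=1$ gives all $1<p<2$ and $1\leq q\leq p$.

To prove the claim, put
$$\kappa=(A^2/\varepsilon)^{1/(1-\theta)},\qquad\eta=\varepsilon^2\kappa^{-2\theta}A^{-2}\leq1 .$$
Let $E$ be the union of the blocks $j$ (associated with $p_0$) for which $\nm{c\one_j}{2}>\eta$ or $\nm{c'\one_j}{2}>\eta$. As $\nm{c}{2},\nm{c'}{2}\leq A$, there are at most $2A^2/\eta^2$ such blocks. Therefore
\begin{equation}\label{big}
\nm{c\one_E}{2,q_1}\leq\nm{c\one_E}{p_0,1}\leq2A^2/\eta,
\end{equation}
and likewise for $c'$. Let $e=c-c\one_E$ and $h_m=(\sum_n|e_{n,m}|^p)^{1/p}$. On the support of $e$, define
$$e(\zeta)_{n,m}=\kappa^{\theta-\zeta}\,e_{n,m}\,|e_{n,m}|^{\frac p{p(\zeta)}-1}\,h_m^{\frac q{q(\zeta)}-\frac p{p(\zeta)}},$$
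and let $e(\zeta)$ vanish elsewhere. This is an entire function of $\zeta$, bounded on the strip $0\leq\operatorname{Re}\zeta\leq1$, and $e(\theta)=e$.

If $\operatorname{Re}\zeta=1$, then
$$\nm{e(\zeta)}{2}\leq\nm{e(\zeta)}{2,q_1}=\kappa^{\theta-1}\nm{e}{p,q}^{q/q_1}\leq\kappa^{\theta-1}A^2=\varepsilon .$$
If $\operatorname{Re}\zeta=0$, then $\nm{e(\zeta)}{p_0,1}=\kappa^\theta\nm{e}{p,q}^q\leq\kappa^\theta A^2$. On this line, each block of $e(\zeta)$ has $\ell^2$ norm at most $\kappa^\theta\eta^q\leq\kappa^\theta\eta$. For $p_0=2$, that norm equals $\kappa^\theta h_m^q$. For $p_0=1$, it equals $\kappa^\theta|e_{n,m}|^ph_m^{q-p}\leq\kappa^\theta|e_{n,m}|^q$, because $q\leq p$. It follows that
$$\nm{e(\zeta)}{2}^2\leq\kappa^{2\theta}A^2\eta=\varepsilon^2 .$$
By the maximum principle, $\nm{e(\zeta)}{2}\leq\varepsilon$ on the whole strip.

Construct $e'(\zeta)$ from $c'$ in the same way, and let
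$$\psi(\zeta)=\Psi\bigl(c\one_E+e(\zeta),\ c'\one_E+e'(\bar\zeta)\bigr).$$
The argument of $\Psi$ is holomorphic in $\zeta$. Each of its entries is within $2\varepsilon$ of the corresponding entry of $(c,c')$, so it stays in $\cK_{5\varepsilon}$. Hence $\psi$ is bounded and holomorphic on the closed strip, with values in $\ell^2$, and $\psi(\theta)=\Psi(c,c')$.

The numbers $\kappa$ and $1/\eta$ are constant multiples of powers of $A$. By \eqref{big}, the bounds on $e(\zeta)$ and $e'(\zeta)$, and our assumption, $\psi$ is bounded by $\exp(CA^\gamma)$ in $\ell^{p_0,1}$ on $\operatorname{Re}\zeta=0$ and in $\ell^{2,q_1}$ on $\operatorname{Re}\zeta=1$, for a suitable $\gamma$. We now apply the isometric identity $[\ell^{p_0,1},\ell^{2,q_1}]_\theta=\ell^{p,q}$ (see \cite{bp}) to any finite set of coordinates of $\psi$. This proves \eqref{pq}.
\end{proof}

We turn to the equation. Assume that $dk\geq2$ and $s\geq s_c:=\frac d2-\frac1k$. Put $r=2(d+2)/d$ and $\tilde r=k(d+2)$. For an interval $I$, let
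$$\nm{v}{Y(I)}=\nm{\jb{\nabla}^sv}{L^r(\R^d\times I)}+\nm{v}{L^{\tilde r}(\R^d\times I)}.$$
A solution is a function in $C_tH^s$ that satisfies Duhamel's formula and belongs to $Y(I)$ for compact $I$. We need two standard estimates; see \cite{tao}.

First, let $t_1$ be a point of the closure $\bar I$ of $I$ in $[-\infty,\infty]$, and let
$$v(t)=e^{it\Delta}\Bigl(f-i\int_{t_1}^te^{-i\tau\Delta}H(\tau)\,d\tau\Bigr).$$
The Strichartz and Sobolev inequalities give $e^{-it\Delta}v(t)\in C(\bar I,H^s)$ and
\begin{equation}\label{str}
\nm{v}{Y(I)}+\sup_{t\in I}\nm{v(t)}{H^s}\lesssim\nm{f}{H^s}+\nm{\jb{\nabla}^sH}{L^{r'}(\R^d\times I)}.
\end{equation}
Second, since $1/r'=1/r+2k/\tilde r$, the fractional Leibniz rule gives
\begin{equation}\label{leib}
\nm{\jb{\nabla}^s(v_1\cdots v_{2k+1})}{L^{r'}}\lesssim\sum_j\nm{\jb{\nabla}^sv_j}{L^r}\prod_{l\neq j}\nm{v_l}{L^{\tilde r}}.
\end{equation}
In particular, solutions are unique. The large data input is the following hypothesis, for some $s_0$ with $s_c\leq s_0\leq s$.

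\smallskip

\noindent{\bf (H)} If $\nm{u_0}{L^2}\leq M<\Theta$ and $\nm{u_0}{H^{s_0}}\leq R$, then \eqref{nls} has a global $H^{s_0}$ solution, and $\nm{u}{L^{\tilde r}(\R^d\times\R)}\leq C(M,R)$.

\begin{lemma}\label{flow}
Assume {\rm(H)}. For $f\in\Omega$ and $t_0\in[-\infty,\infty]$, there is a unique solution $u\in Y(\R)$ with $e^{-it\Delta}u(t)\to f$ in $H^s$ as $t\to t_0$. The function
$$\Phi_{t,t_0}(f)=e^{-it\Delta}u(t)$$
extends to a continuous $H^s$ valued function of $t\in[-\infty,\infty]$. The maps $\Phi_{t,t_0}$ preserve the $L^2$ norm, commute with translations and modulations, and are uniformly analytic, with $\delta$ and $B$ independent of $t$ and $t_0$.
\end{lemma}

\begin{proof}
Let $f\in K=K(M,R)$. If $t_0$ is finite, apply (H) to the datum $e^{it_0\Delta}f$ at time $t_0$. If $t_0=\pm\infty$, the norm of $e^{it\Delta}f$ in $Y$ is small on a half-line near $t_0$. There \eqref{str} and \eqref{leib} produce a solution by contraction. Its $L^2$ norm is $\nm{f}{L^2}$, by conservation of mass, and its $H^s$ norm is at most $R+1$ near $t_0$. We then extend it by (H).

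In either case, divide $\R$ into a number of intervals, bounded in terms of $M$ and $R$, on which the $L^{\tilde r}$ norm of $u$ is small. The usual persistence of regularity argument, based on \eqref{str} and \eqref{leib}, gives
$$\nm{u}{Y(\R)}+\sup_t\nm{u(t)}{H^s}\leq C(M,R).$$
Continuity on $[-\infty,\infty]$ follows from the same two estimates.

Translations preserve the equation. So does the Galilean transformation $u^\xi(x,t)=e^{i(\xi\cdot x-t|\xi|^2)}u(x-2t\xi,t)$, which satisfies
$$e^{-it\Delta}u^\xi(t)=e^{i\xi\cdot x}e^{-it\Delta}u(t).$$
By uniqueness, $\Phi_{t,t_0}$ commutes with translations and modulations.

To construct the holomorphic extension, consider the system
\begin{equation}\label{system}
i\frac{\partial v}{\partial t}+\Delta v=\mu v^{k+1}\bar w^k,\qquad i\frac{\partial w}{\partial t}+\Delta w=\mu w^{k+1}\bar v^k,
\end{equation}
which is solved by $(u,u)$. For our complex structure on pairs, its nonlinearity is a holomorphic polynomial in $(v,w)$.

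Fix a small $\eta>0$ that depends only on the constants in \eqref{str} and \eqref{leib}. Divide $\R$ into $L\leq C(M,R)$ intervals $I$, with $t_0$ among their endpoints, so that $\nm{u}{Y(I)}\leq\eta$ on each. Let $t_1$ be an endpoint of $I$. Prescribe at $t_1$ values of $e^{-it\Delta}(v,w)$ that differ from those of $e^{-it\Delta}(u,u)$ by $y\in H^s\times H^s$, with $\|y\|\leq c\eta$ and $c$ small. By \eqref{str} and \eqref{leib}, Duhamel's formula for $(v-u,w-u)$ is a contraction on the ball of radius $\eta$ in $Y(I)\times Y(I)$. Its fixed point is bounded in $H^s\times H^s$ by $C_1\|y\|$ on $I$, where $C_1\geq1$. It is holomorphic in $y$, being a uniform limit of polynomial Picard iterates.

Moving away from $t_0$ one interval at a time, we solve \eqref{system} in $Y(\R)\times Y(\R)$ for all data at $t_0$ within distance $\delta=c\eta C_1^{-L}$ of $(f,f)$. Using the upper bound for $L$, we may take $\delta$ independent of $f\in K$. Solutions of \eqref{system} are unique in this class, so the constructions around different points $f\in K$ agree on overlaps. The map that sends the data to $e^{-it\Delta}v(t)$ is the required extension of $\Phi_{t,t_0}$ to $K_\delta$. It is bounded uniformly in $t$ and $t_0$.
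\end{proof}

\section{Proofs of the main results}

We can now assemble the proofs. The two theorems on \eqref{nls} differ only in the source of the hypothesis (H), so we give the details for the first one.

\subsection{Equivariant analytic maps: Proof of Theorem \ref{wiener}}
Let $\phi\in K(M,R)\cap\M{p,q}_s$. Since $(g_\lambda)$ is a Parseval frame, $\bA_g\phi\in\cK$, provided that $R$ is replaced by a fixed multiple of itself in the definition of $\cK$. Let $\varepsilon$ be given by Lemma~\ref{interp}, and suppose that
$$\nm{f-\phi}{\M{p,q}_s}+\nm{h-\phi}{\M{p,q}_s}<\varepsilon .$$
Then $(\bA_gf,\bA_gh)\in\cK_\varepsilon$ and $\bA_gF(f,h)=\Psi(\bA_gf,\bA_gh)$. Hence, by \eqref{pq},
\begin{equation}\label{ball}
\nm{F(f,h)}{\M{p,q}_s}\leq\exp\bigl(C(1+\nm{\phi}{\M{p,q}_s})^\gamma\bigr).
\end{equation}
Taking $f=h=\phi$ gives the stated bound.

Each Gabor coefficient of $F(f,h)$ is holomorphic in $(f,h)$, and a bounded map into $\ell^{p,q}$ with holomorphic coordinates is holomorphic. Thus $F$ is holomorphic on this ball, with values in $\M{p,q}_s$, and its restriction $\Phi$ to the diagonal is real-analytic. Cauchy's estimate and \eqref{ball} bound the Lipschitz constant of $\Phi$ near $\phi$. All the constants involve $\Phi$ only through $\delta$ and $B$. \qed

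\subsection{The mass-critical equation: Proof of Theorem \ref{mass}}
Here $s_c=0$ and $\tilde r=r$. Hypothesis (H), with $s_0=0$, is Dodson's theorem: see \cite{do1} for $\mu=1$ and $d=1$, \cite{do2} for $\mu=1$ and $d=2$, and \cite{do3} for $\mu=-1$ and $\Theta=\nm{Q}{L^2}$.

By Lemma~\ref{flow}, Theorem~\ref{wiener} applies to every $\Phi_{t,t_0}$, with constants independent of $t,t_0\in[-\infty,\infty]$. Taking $t_0=0$ gives \eqref{bound}. The maps $\Phi_{t,0}$ and $\Phi_{0,t}$ preserve the $L^2$ norm, are inverse to each other, and are real-analytic on $\Omega\cap\M{p,q}_s$. This proves (c), with $u_\pm=\Phi_{\pm\infty,0}(u_0)$.

We claim that $t\mapsto\Phi_{t,0}(u_0)$ is continuous from $[-\infty,\infty]$ to $\M{p,q}_s$. The maps $\Phi_{t,0}$ are locally Lipschitz in $\M{p,q}_s$, uniformly in $t$, and $\cS$ is dense in $\M{p,q}_s$. We may therefore assume that $u_0\in\cS$.

For $Z\in\cZ_1$, the curve $\tau\mapsto e^{i\tau Z}u_0$ is then smooth in $H^s$, and
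$$e^{i\tau Z}\Phi_{t,0}(u_0)=\Phi_{t,0}(e^{i\tau Z}u_0).$$
Differentiate $l$ times at $\tau=0$ and use Cauchy's estimates for the extension of $\Phi_{t,0}$. This shows that $Z^l\Phi_{t,0}(u_0)$ is bounded in $L^2$, uniformly in $t$, for every $l$ and every $Z\in\cZ_1$. Hence the orbit $\{\Phi_{t,0}(u_0)\}$ is bounded in $\cS$, and so it is relatively compact in $\cS$. Being continuous in $H^s$, it is continuous in $\cS$, and the claim follows.

At $t=\pm\infty$, the claim is statement (b). Finally, the operators $e^{it\Delta}$ are bounded on $\M{p,q}_s$, locally uniformly in $t$ \cite{bgor,bo}, and so they are strongly continuous by the density of $\cS$. Therefore $u(t)=e^{it\Delta}\Phi_{t,0}(u_0)$ belongs to $C(\R,\M{p,q}_s)$, which completes (a). \qed

\subsection{The intercritical and energy-critical equations: Proof of Theorem \ref{energy}}
Now $0<s_c\leq1\leq s$ and $\Theta=\infty$, and we take $s_0=1$. If $s_c<1$, hypothesis (H) is the energy space scattering theory of Ginibre and Velo \cite{gv} for $d=3$ and of Nakanishi \cite{na} for $d=1,2$. For bounds in terms of the $H^1$ norm alone, see also \cite{pv} and \cite[Chapter 3]{tao}. If $s_c=1$, then $(d,k)=(3,2)$ or $(4,1)$, and (H) is the main theorem of \cite{ckstt} or of \cite{rv}, respectively. Thus Lemma~\ref{flow} applies, and the rest of the preceding proof is unchanged. \qed

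\end{document}
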